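\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\ES}{{\rm ES}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The optimal aliasing error of the nonuniform fast Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonuniform fast Fourier transform (NUFFT) moves data between off-grid points and a grid upsampled by a factor $\sigma>1$, using a kernel that is $w$ grid points wide. The best known error bounds for the Kaiser--Bessel and ``exponential of semicircle'' kernels decay like $e^{-\pi w\sqrt{1-1/\sigma}}$, up to algebraic factors, and Barnett conjectured that no kernel has a better rate. We show that this is false for every $\sigma>1$, and we find the true optimum up to a constant factor. When the number of modes is at least a constant times $w^2$, the least worst-case error of the type 1 and type 2 transforms, over all kernels and all deconvolution factors, is of exact order $e^{-c_*w}$. The rate $c_*$ is given by an explicit integral of Legendre functions. At the standard choice $\sigma=2$ it equals $\pi^2/4$, in place of $\pi/\sqrt2$. The lower bound comes from the maximum principle outside the alias bands, and it is attained by exponential splines. We also determine the exact order of the error of the exponential of semicircle kernel itself.
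\end{abstract}

\section{Introduction and main result}
\label{s:intro}

Given points $x_1,\dots,x_M\in[-\pi,\pi)$, strengths $c_j\in\CC$, and an even number $N$ of modes, the one-dimensional NUFFT of type 1 evaluates
\be
f_k:=\sum_{j=1}^M c_je^{ikx_j}~,\qquad -N/2\le k<N/2~,
\label{type1}
\ee
and the type 2 evaluates the adjoint sums $c_j:=\sum_k f_ke^{-ikx_j}$. These sums are the inner loop of many codes in medical imaging, radio interferometry and periodic electrostatics; see \cite{finufft,fessler}.

The standard algorithm uses a grid of $n=\sigma N$ points with spacing $h=2\pi/n$. We fix the upsampling factor $\sigma>1$, and let $N$ range over the even integers for which $n$ is an integer. A {\em kernel of width} $w\in\mathbb{N}$ is any bounded measurable $\phi:\RR\to\CC$ that vanishes outside $[-w/2,w/2]$; its argument is measured in grid spacings. The type 1 is computed by spreading, an FFT, and a diagonal scaling,
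\be
b_l=\sum_{j=1}^M c_j\sum_{l'\equiv l\ ({\rm mod}\ n)}\phi(l'-x_j/h)~,\qquad
\tilde f_k=p_k\sum_{l=0}^{n-1}e^{ihlk}b_l~,
\label{alg}
\ee
and the type 2 by the adjoint map, with outputs $\tilde c_j$. The usual deconvolution factors are $p_k=1/\hat\phi(\xi_k)$, where $\xi_k:=hk$ and $\hat\phi(\xi):=\int\phi(t)e^{i\xi t}dt$. The frequencies $\xi_k$ lie in the {\em output band} $I$, and they are confused by the grid with frequencies in the {\em alias bands} $E_m$, $m\ne0$:
\be
a:=\pi/\sigma~,\qquad I:=[-a,a]~,\qquad E_m:=I+2\pi m~,\qquad E:=\bigcup_{m\neq0}E_m~.
\label{bands}
\ee
Spreading costs $\bigO(Mw)$, and $\bigO(Mw^3)$ in three dimensions, so one wants the least error for given $\sigma$ and $w$.

Let $\eps(\phi,p)$ be the smallest constant $\eps$ such that, in exact arithmetic and for all points and data,
\be
\max_k|\tilde f_k-f_k|\le\eps\|\mathbf c\|_1\quad\mbox{(type 1)},\qquad
\max_j|\tilde c_j-c_j|\le\eps\|\mathbf f\|_1\quad\mbox{(type 2)}.
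\label{1nrm}
\ee
We write $\eps(\phi)$ when $p_k=1/\hat\phi(\xi_k)$. Many analyses pass through the upper bound
\be
\eps(\phi)\;\le\;\eps_\infty(\phi):=
\frac{\max_{|k|\le N/2}\sup_{x\in\RR}\bigl|\sum_{m\ne0}\hat\phi(\xi_k+2\pi m)e^{2\pi imx}\bigr|}
{\min_{|k|\le N/2}|\hat\phi(\xi_k)|}~,
\label{epsinf}
\ee
which is recalled in Section~\ref{s:err}.

Exponential convergence in $w$ was first proved for Gaussians and B-splines \cite{dutt,beylkin,steidl}. Fourmont \cite{fourmont} showed that the Kaiser--Bessel (KB) kernel has the rate
$$
c_{\rm KB}:=\pi\sqrt{1-1/\sigma}~,
$$
meaning that its error is at most $e^{-c_{\rm KB}w}$ times an algebraic factor. The FINUFFT library \cite{finufft} introduced the exponential of semicircle (ES) kernel
\be
\phi_\ES(t)=e^{\beta\sqrt{1-(2t/w)^2}}~,\quad |t|\le w/2~,\qquad \beta=\gamma\pi w(1-1/2\sigma)~.
\label{ES}
\ee
For a safety factor $\gamma<1$, Barnett \cite[Thm.~1]{barnett} proved that
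\be
\eps_\infty(\phi_\ES)=\bigO\bigl(\sqrt w\,e^{-c_\ES w}\bigr)~,\qquad
c_\ES:=\pi\gamma\sqrt{1-1/\sigma-(\gamma^{-2}-1)/4\sigma^2}~,
\label{barnett}
\ee
a rate that increases to $c_{\rm KB}$ as $\gamma\to1$. Potts and Tasche \cite{pt1,pt2} then reached $\gamma=1$, with explicit constants, for the ES kernel and several of its relatives. None of these bounds has a rate above $c_{\rm KB}$. Guided by the prolate spheroidal wavefunction, Barnett conjectured that $c_{\rm KB}$ is the best rate for $\eps_\infty$ over all kernels \cite[Sec.~5]{barnett}.

Our main result determines the least possible error. Let $P_\lambda$ be the Legendre function of degree $\lambda$, and set
\be
c_*=c_*(\sigma):=\frac{\pi}{2}\left(\int_0^1\sin(\pi s)\,\frac{P_{-s}(\cos a)}{P_{-s}(-\cos a)}\,ds\right)^{-1}.
\label{cstar}
\ee
At $\sigma=2$ we have $\cos a=0$, so that $c_*(2)=\pi^2/4$.

\begin{thm}
\label{t:main}
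Fix $\sigma>1$. There is a constant $C=C(\sigma)$ such that the following hold for every $w\ge7$.

(a) There is a real, even, continuous kernel $\phi_w$ of width $w$, independent of $N$, such that for all $N$
$$
\eps(\phi_w)\;\le\;C\,e^{-c_*w}~.
$$

(b) If $N\ge Cw$, then every kernel $\phi$ of width $w$, with any factors $p_k\in\CC$, obeys
$$
\eps(\phi,p)\;\ge\;C^{-1}e^{-c_*w-Cw^2/N}~.
$$
\end{thm}

Thus $c_*$ is the optimal rate whenever $N/w\to\infty$, and for $N\ge Cw^2$ the two bounds agree up to a constant factor. The kernels $\phi_w$ are given by the product formula \eqref{kernel}.

The conjecture concerns the cruder quantity $\eps_\infty$, and this turns out to have an optimal rate of its own. Let $\MM$ be the Martin function of $E$, that is, the unique continuous function on $\CC$ that vanishes on $E$, is harmonic off $E$, and differs from $|\im z|$ by a bounded amount. Set $c_\infty:=\MM(a)/2$.

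\begin{thm}
\label{t:inf}
Both parts of Theorem~\ref{t:main} hold with $\eps_\infty$ in place of $\eps$ and $c_\infty$ in place of $c_*$ (with different kernels in part (a)). Moreover, for every $\sigma>1$,
\be
\pi\sqrt{1-1/\sigma}\;<\;c_\infty\;<\;c_*~.
\label{chain}
\ee
In particular, Barnett's conjecture fails for every $\sigma>1$.
\end{thm}

The two inequalities in \eqref{chain} have separate causes. First, $\hat\phi$ need only be small on the alias bands, and not in the gaps between them. Second, it need only be small at $\xi+2\pi m$ relative to its value at the same $\xi$.

A change of kernel is necessary for any gain in rate over \eqref{barnett}. For the ES kernel itself, exactly the factor $\sqrt w$ can be removed.

\begin{thm}
\label{t:ES}
Fix $\sigma>1$ and $1/(2\sigma-1)<\gamma<1$, which is the range of $\gamma\in(0,1)$ where $c_\ES>0$. There is $C=C(\sigma,\gamma)$ such that, for $w\ge C$, we have $\eps_\infty(\phi_\ES)\le Ce^{-c_\ES w}$ for all $N$, and $\eps(\phi_\ES)\ge C^{-1}e^{-c_\ES w}$ for $N\ge Cw$.
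\end{thm}

Section~\ref{s:err} expresses the errors in terms of $\hat\phi$. Section~\ref{s:pot} constructs the potentials that model $w^{-1}\log|\hat\phi|$, and derives \eqref{cstar} and \eqref{chain}. Section~\ref{s:low} proves the lower bounds. Section~\ref{s:pf} builds the kernels and completes the proofs of Theorems~\ref{t:main} and~\ref{t:inf}. In Section~\ref{s:conn} we prove Theorem~\ref{t:ES} and show that all kernels with the optimal rate have the same asymptotic shape in frequency. Throughout, $C$ denotes positive constants that may change from line to line but never depend on $w$ or $N$.

\begin{rmk}[Comparison to Kaiser--Bessel bounds]
\label{r:KB}
Evaluating \eqref{cstar} numerically gives the following rates.
\begin{center}
\begin{tabular}{c|cccc}
$\sigma$ & $1.1$ & $1.25$ & $1.5$ & $2$\\ \hline
$c_{\rm KB}$ & $0.947$ & $1.405$ & $1.814$ & $2.221$\\
$c_*$ & $1.305$ & $1.654$ & $2.013$ & $2.467$
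\end{tabular}
\end{center}
At $\sigma=2$ this is $1.07$ digits per grid point instead of $0.96$. The ratio $c_*/c_{\rm KB}$ is unbounded at both ends of the range, since (see Section~\ref{s:conn})
\be
c_*\sim\frac{\pi^2}{2\log(1/(\sigma-1))}\quad(\sigma\to1)~,\qquad\quad
c_*\sim\log\sigma\quad(\sigma\to\infty)~.
\label{ends}
\ee
For very large upsampling, say $\sigma\ge13$, the classical B-spline rate $\log(2\sigma-1)$ \cite{steidl} already exceeds $c_{\rm KB}$.
\end{rmk}

\begin{rmk}[Role of $N$, and scope of the lower bound]
Some restriction like $N\ge Cw$ is needed in part (b). If $w>N$, the kernel with transform $\prod_{|k|\le N/2}\sinc((\xi-\xi_k)/2)$ has no aliasing error at all; here $\sinc x:=(\sin x)/x$. The conjecture in \cite{barnett} is worded for fixed $N$, so we read it as a statement uniform in $N$, and it is this stronger sense in which we refute it.

In part (b) the kernel may depend on $N$ and need not be smooth, so precomputed interpolation weights such as those of \cite{fessler} are covered. Theorem~\ref{t:main} also holds in any fixed dimension, for kernels supported in a cube of side $w$. For (a), take tensor products. For (b), set all but one frequency index to zero and average over the other coordinates, which gives a one-dimensional scheme with no larger error.
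\end{rmk}

\begin{rmk}[Related work]
Kernels of a given width have often been optimized numerically \cite{fessler,jacob,ye,achini,jiang}, and in some of these studies they outperform the prolate function. We know of no earlier determination of the optimal rate. Huang and Zhang \cite{huang} recently found sharp rates for the related problem of recovering a bandlimited function from local samples, where there is no deconvolution step.

Several of our tools are classical. Our kernels are combinations of derivatives of an exponential B-spline \cite{unser}, a form known in signal processing as (exponential) MOMS \cite{blu,uriguen}. The link between extremal rational functions and condensers goes back to Zolotarev and Gonchar \cite{gonchar}, and discretizing a measure at centroids is standard in weighted approximation \cite{totik}. For Martin functions of subsets of $\RR$ see \cite[Ch.~VIII]{koosis}. The ratio of Legendre functions in \eqref{cstar} is known from the electrostatics of periodic metal strips \cite{bis,datta}; we include a derivation of what we need.
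\end{rmk}

\section{Aliasing error for type 1 and type 2 transforms}
\label{s:err}

The material in this section is standard \cite{steidl,barnett}. For a kernel $\phi$ put
$$
Z(\xi,x):=\sum_{l\in\ZZ}\phi(l-x)e^{i\xi(l-x)}~.
$$
Subtracting \eqref{type1} from \eqref{alg} gives
$\tilde f_k-f_k=\sum_jc_je^{ikx_j}[\,p_kZ(\xi_k,x_j/h)-1\,]$.
The type 2 error is given by the adjoint matrix. The $\ell^1$-$\ell^\infty$ norm of a matrix is its largest entry in modulus, so for both types
\be
\eps(\phi,p)=\max_{-N/2\le k<N/2}\;\sup_{x\in\RR}\;|p_kZ(\xi_k,x)-1|~.
\label{eps}
\ee
The function $Z(\xi,\cdot)$ has period one, and unfolding the sum gives its Fourier coefficients,
\be
\int_0^1Z(\xi,x)e^{-2\pi imx}dx=\hat\phi(\xi+2\pi m)~.
\label{coef}
\ee
The series in \eqref{epsinf} stands for $Z(\xi_k,x)-\hat\phi(\xi_k)$, which proves the inequality there. (We set $\eps_\infty=\infty$ if the denominator vanishes.) If $\phi$ is continuous and the coefficients \eqref{coef} are absolutely summable, then
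\be
|Z(\xi,x)-\hat\phi(\xi)|\le\sum_{m\ne0}|\hat\phi(\xi+2\pi m)|\qquad\mbox{for all }x~.
\label{upper}
\ee

In the other direction, no Fourier coefficient exceeds the supremum of the function. Hence the numerator of \eqref{epsinf} is at least $|\hat\phi(\xi_k+2\pi m)|$ for each $k$ and $m\neq0$. Likewise, if $\eps=\eps(\phi,p)<1$, then $|p_k\hat\phi(\xi_k)-1|\le\eps$ and $|p_k\hat\phi(\xi_k+2\pi m)|\le\eps$. Thus $\hat\phi(\xi_k)\ne0$ and
\be
\frac{|\hat\phi(\xi_k+2\pi m)|}{|\hat\phi(\xi_k)|}\le\frac{\eps}{1-\eps}~,\qquad -N/2\le k<N/2~,\quad m\ne0~.
\label{lower}
\ee

\section{Potentials of the alias bands}
\label{s:pot}

Let $\Omega:=\CC\setminus E$, a domain that contains $I$. We use the maximum principle in the following form \cite[Thm.~3.6.9]{ransford}. Suppose that a domain omits an interval, and that a function is subharmonic and bounded above on it, with upper limit at most $0$ at every finite boundary point. Then the function is at most $0$ throughout.

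Call a probability measure on an interval $[t_-,t_+]$ {\em $\Lambda$-regular} if its density lies between $\Lambda^{-1}$ and $\Lambda$ times the arcsine density $\pi^{-1}((t-t_-)(t_+-t))^{-1/2}$. Call it {\em regular} if this holds for some $\Lambda$. Such a measure gives mass $\bigO(\sqrt\delta)$ to intervals of length $\delta$, and its logarithmic potential is continuous.

Let $\nu$ be an even regular measure on $I$. Constants may depend on $\nu$; we will use only two such measures, both determined by $\sigma$. With $g_\Omega$ the Green function of $\Omega$, define
\be
G_\nu(z):=\int g_\Omega(z,t)\,d\nu(t)~,\qquad
V_\nu(z):=\int\log\Bigl|2\sin\frac{z-t}{2}\Bigr|\,d\nu(t)~,\qquad u_\nu:=G_\nu+V_\nu~.
\label{GVu}
\ee
Extended by zero to $E$, the function $G_\nu$ is the unique bounded continuous function on $\CC$ that vanishes on $E$ and obeys $\Delta G_\nu=-2\pi\nu$ in $\Omega$. It is even, and positive in $\Omega$. Since $V_\nu$ is $2\pi$-periodic,
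\be
u_\nu(\xi)-u_\nu(\xi+2\pi m)=G_\nu(\xi)~,\qquad \xi\in I~,\quad m\neq0~.
\label{drop}
\ee
We will construct kernels with $|\hat\phi|\approx e^{wu_\nu}$ up to normalization, so that \eqref{drop} measures the suppression of aliases.

\begin{lem}
\label{l:pot}
(i) There are an even probability measure $\nu^\sharp$ on $E$ and a constant $K$ such that
\be
G_\nu=A-B+K~,\qquad A(z):=\int\log|1-z/t|\,d\nu^\sharp(t)~,\quad B(z):=\int\log|z-t|\,d\nu(t)~.
\label{AB}
\ee
The normalized restrictions $\mu_m$ of $\nu^\sharp$ to the bands $E_m$ are $\Lambda$-regular, with $\Lambda$ independent of $m$.

(ii) The function $u_\nu$ is continuous on $\CC$ and harmonic in $\Omega$, and $u_\nu(z)-\frac12|\im z|$ is bounded.

(iii) There is $C_1>0$ such that $u_\nu(z)\le u_\nu(x)+C_1|z-x|^{1/2}$ for all $x\in E$ and $|z-x|\le1$.
\end{lem}

\begin{proof}
(i) Choose $\rho>1$ with $a(\rho^2+\rho^{-2})/2<\pi$. For $m\ne0$ write $z=2\pi m+a(\zeta+1/\zeta)/2$. As a function of $\zeta$, $G_\nu$ is positive and harmonic in $1<|\zeta|<\rho^2$, and it vanishes on $|\zeta|=1$. Let $\gamma_m$ be its value at $\zeta=\rho$. Harnack's inequality on $|\zeta|=\rho$ and the maximum principle give
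\be
C^{-1}\gamma_m\log|\zeta|\;\le\;G_\nu(z)\;\le\;C\gamma_m\log|\zeta|~,\qquad 1\le|\zeta|\le\rho~,
\label{harnack}
\ee
with $C$ independent of $m$. A nonnegative continuous function that vanishes on $E_m$ and is harmonic elsewhere near $E_m$ is subharmonic there. We apply this to both differences in \eqref{harnack}. As a function of $z$, $\log|\zeta|$ has as its Riesz measure $\Delta/2\pi$ the arcsine measure of $E_m$. So the Riesz measure of $G_\nu$ on $E_m$ lies between $C^{-1}\gamma_m$ and $C\gamma_m$ times the arcsine measure. Let $\nu^\sharp$ be this Riesz measure on all of $E$. The claim about $\mu_m$ follows.

Now $G_\nu+B$ is subharmonic on $\CC$ with Riesz measure $\nu^\sharp$, and it equals $\log(2+|z|)+\bigO(1)$. By Jensen's formula $\nu^\sharp$ has mass one. Then $A\le\log(2+|z|)+C$, so $G_\nu+B-A$ is harmonic on $\CC$ and bounded below. It is therefore constant.

(ii) By \eqref{AB},
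\be
u_\nu(z)=A(z)+\int\log\Bigl|\sinc\frac{z-t}{2}\Bigr|\,d\nu(t)+K~,
\label{usinc}
\ee
which is harmonic off $E$. The rest holds because $G_\nu$ is bounded and continuous, while $V_\nu$ is continuous and periodic with $V_\nu(z)-\frac12|\im z|\to0$ as $|\im z|\to\infty$.

(iii) Put $\delta=|z-x|$. From \eqref{harnack} and the boundedness of $G_\nu$ we get $G_\nu(z)\le C\sqrt\delta$. Next, the set of $t$ where $|\sin((x-t)/2)|\le s$ has $\nu$-measure at most $C\sqrt s$. Hence
$$
V_\nu(z)-V_\nu(x)\le\int\log\Bigl(1+\frac{C\delta}{|\sin((x-t)/2)|}\Bigr)d\nu(t)
\le C\int_0^\infty\frac{\delta\,\sqrt s\;ds}{s(s+C\delta)}\le C\sqrt\delta~.\qedhere
$$
\end{proof}

For Theorem~\ref{t:main} we want the drop \eqref{drop} to be constant on $I$. This says that $\nu$ is the equilibrium charge of the condenser with plates $I$ and $E$, and it can be found explicitly. We use the Mehler--Dirichlet formula \cite[(14.12.1)]{dlmf},
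\be
P_{-s}(\cos\theta)=\frac1\pi\int_{-\theta}^{\theta}\frac{\cos((s-\frac12)t)}{\sqrt{2\cos t-2\cos\theta}}\,dt~,\qquad 0<\theta<\pi~.
\label{MD}
\ee
It shows that $P_{-s}(\cos\theta)$ is positive and continuous for $s\in[0,1]$, and unchanged by $s\mapsto1-s$. Define
$$
\alpha(s):=\frac{\sin\pi s}{P_{-s}(-\cos a)}~,\qquad
\Phi(z):=\int_0^1\alpha(s)\cos((s-\tfrac12)z)\,ds~,\qquad
\kappa:=\int_0^1\alpha(s)P_{-s}(\cos a)\,ds~,
$$
so that $c_*=\pi/2\kappa$.

\begin{lem}
\label{l:cond}
The measure
\be
d\nu_*(t):=\frac{\Phi(t)\,dt}{\pi\kappa\sqrt{2\cos t-2\cos a}}~,\qquad t\in I~,
\label{nustar}
\ee
is an even regular probability measure, and $G_{\nu_*}=c_*$ on $I$.
\end{lem}

\begin{proof}
The mass is one by \eqref{MD}. For $t\in I$ we have $\cos((s-\frac12)t)\ge\cos(a/2)>0$, which gives regularity.

For $y=\im z\ge0$ let
$$
r(z):=e^{-iz/2}\bigl(1-e^{i(z-a)}\bigr)^{1/2}\bigl(1-e^{i(z+a)}\bigr)^{1/2}~,
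$$
with principal roots. Then $r^2=2\cos z-2\cos a$ and $r(z+2\pi)=-r(z)$. Evaluating at $0$ and $\pi$ shows that $r=(-1)^m|r|$ on $E_m$ (where $E_0=I$), and $r=-i(-1)^m|r|$ on the gap $\Gamma_m$ between $E_m$ and $E_{m+1}$.

Since $\alpha(s)=\alpha(1-s)$, we may write $\Phi(z)=e^{-iz/2}\int_0^1\alpha(s)e^{isz}ds$. As $\alpha(s)\le Cs$, this gives $|\Phi/r|\le C\min(y^{-1/2},y^{-2})$. Therefore
$$
H(z):=-\frac{2i}{\pi}\int_z^{z+i\infty}\frac{\Phi(\zeta)}{r(\zeta)}\,d\zeta
$$
is bounded and continuous for $y\ge0$, and analytic for $y>0$ with $H'=2i\Phi/\pi r$. Let $\omega=\re H$, extended to $\CC$ by $\omega(\bar z)=\omega(z)$. On the gaps $H'$ is real, so $\partial_y\omega=0$ and $\omega$ is harmonic across them. On each band $E_m$ the derivative $H'$ is imaginary, so $\omega$ takes a constant value $\omega_m$ there.

To compare these values, integrate over $\Gamma_m$, substitute $x=(2m+1)\pi+t$, and apply \eqref{MD} with $\theta=\pi-a$:
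\begin{align*}
\omega_m-\omega_{m+1}&=(-1)^m\frac2\pi\int_{\Gamma_m}\frac{\Phi(x)}{|r(x)|}\,dx
=2(-1)^m\int_0^1\alpha(s)P_{-s}(-\cos a)\cos\bigl((s-\tfrac12)(2m+1)\pi\bigr)\,ds\\
&=2\int_0^1\sin(\pi s)\sin((2m+1)\pi s)\,ds~.
\end{align*}
This is $1$ for $m=0$, is $-1$ for $m=-1$, and is $0$ otherwise. So $\omega-\omega_1$ equals $1$ on $I$ and $0$ on $E$. In $\Omega$, the Laplacian of $\omega$ is the measure on $I$ whose density is the jump $2\partial_y\omega(x+i0)=-4\Phi/\pi|r|$. That is, $\Delta\omega=-4\kappa\nu_*$. Hence $c_*(\omega-\omega_1)$ has the properties that characterize $G_{\nu_*}$.
\end{proof}

For Theorem~\ref{t:inf} we instead want $u_\nu$ to be constant on $E$.

\begin{lem}
\label{l:arc}
The measure $d\nu_\infty(t):=\pi^{-1}\cos(t/2)(2\cos t-2\cos a)^{-1/2}dt$ on $I$ is an even regular probability measure, and $V_{\nu_\infty}=V_0:=\log\sin(a/2)$ on $I\cup E$. We have
$$
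\min_IG_{\nu_\infty}=G_{\nu_\infty}(\pm a)=c_\infty~,
$$
and the inequalities \eqref{chain} hold.
\end{lem}

\begin{proof}
Regularity is clear. The substitution $s=\sin(t/2)$ turns $\nu_\infty$ into the arcsine measure of $[-S,S]$, where $S=\sin(a/2)$, whose logarithmic potential is $\log(S/2)$ on that interval. Averaging over $\pm t$, we get for $x\in I$
$$
V_{\nu_\infty}(x)=\frac12\int\log\bigl(4\,|\sin^2(x/2)-\sin^2(t/2)|\bigr)\,d\nu_\infty(t)=\log2+\log(S/2)=V_0~.
$$
By periodicity the same holds on $E$. Lemma~\ref{l:pot}(ii) now shows that $2(u_{\nu_\infty}-V_0)$ has the properties defining $\MM$, which is unique by the maximum principle. In particular $G_{\nu_\infty}=\MM/2$ on $I$. Both integrands in \eqref{usinc} are strictly concave functions of $z\in I$, and $\MM$ is even. So $G_{\nu_\infty}(\pm a)=c_\infty$, and $G_{\nu_\infty}>c_\infty$ inside $I$. By the symmetry of the Green function and Lemma~\ref{l:cond},
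$$
c_\infty<\int G_{\nu_\infty}\,d\nu_*=\int G_{\nu_*}\,d\nu_\infty=c_*~.
$$

For the other inequality, the maximum principle gives $\MM\ge|\im z|$, and hence $\MM>0$ in $\Omega$. Let $b=2\pi-a$. The function $\MM(z)-\re\sqrt{b^2-z^2}$ is bounded, and harmonic off the rays $\{x\in\RR:|x|\ge b\}$. On these rays it equals $\MM$, which is nonnegative, and positive in the gaps. So it is positive at $z=a$, which says that $2c_\infty>\sqrt{b^2-a^2}=2\pi\sqrt{1-1/\sigma}$.
\end{proof}

\section{Lower bounds for an arbitrary kernel}
\label{s:low}

Let $u=u_\nu$, let $\phi$ be a kernel of width $w$ with $\hat\phi\not\equiv0$, and set
\be
D(z):=\log|\hat\phi(z)|-w\,u(z)~.
\label{D}
\ee
The transform $\hat\phi$ is entire, with $|\hat\phi(z)|\le\|\phi\|_1e^{w|\im z|/2}$. By Lemma~\ref{l:pot}(ii), $D$ is bounded above on $\CC$ and subharmonic in $\Omega$. Also $e^D$ is continuous, and it tends to zero along $\RR$ by the Riemann--Lebesgue lemma. The maximum principle therefore gives a point $x_0$ with
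\be
x_0\in E~,\qquad D(x_0)=\sup_\CC D~.
\label{x0}
\ee
In view of \eqref{drop}, this already forces an alias of relative size at least $e^{-c_*w}$ when $\nu=\nu_*$. It remains to move $x_0$ to a frequency that the algorithm uses.

\begin{lem}
\label{l:grid}
If $N\ge Cw$, there are $k$ with $-N/2\le k<N/2$, and $m\ne0$, such that
$$
D(\xi_k+2\pi m)\;\ge\;\sup_\CC D-L~,\qquad\mbox{where}\quad L:=C(1+w^2/N)~.
$$
The constants do not depend on $\phi$.
\end{lem}

\begin{proof}
Let $x_0\in E_m$, and put $q:=\lceil36C_1^2w^2h\rceil$, with $C_1$ from Lemma~\ref{l:pot}(iii). Since $h=2\pi/\sigma N$, we have $q\le1+Cw^2/N$. If $N\ge Cw$ with $C$ large, then $q\le N/2$ and $4qh\le1$. At least half of the $N$ points $\xi_k+2\pi m$ lie on one side of $x_0$, so they include nodes
$$
y_j=x_0\pm(\theta+j)h~,\qquad j=0,\dots,q-1~,
$$
with a fixed sign and $0\le\theta\le1$.

On the disc $|z-x_0|\le4qh$ we have $w(u(z)-u(x_0))\le2C_1w\sqrt{qh}\le q/3$. By \eqref{x0}, $|\hat\phi(z)|\le e^{q/3}|\hat\phi(x_0)|$ there. Let $\Pi$ be the polynomial of degree less than $q$ interpolating $\hat\phi$ at the nodes. Hermite's remainder formula, on the boundary of the disc, gives
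$$
|\hat\phi(x_0)-\Pi(x_0)|\le e^{q/3}\,3^{-q}\,|\hat\phi(x_0)|\le\tfrac12|\hat\phi(x_0)|~.
$$
The $j$th Lagrange basis polynomial has modulus at $x_0$ equal to
$$
\frac{\prod_{i\ne j}(\theta+i)}{j!\,(q-1-j)!}\;\le\;\binom{q}{j+1}~,
$$
so $|\Pi(x_0)|\le2^q\max_j|\hat\phi(y_j)|$. Hence $|\hat\phi(y_j)|\ge2^{-q-1}|\hat\phi(x_0)|$ for some $j$. For this node, $D(y_j)\ge D(x_0)-(q+1)\log2-q/3\ge D(x_0)-2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
We may assume $\eps=\eps(\phi,p)\le1/2$, so that \eqref{lower} applies and $\hat\phi\not\equiv0$. Take $\nu=\nu_*$ in Lemma~\ref{l:grid}. Then $D(\xi_k+2\pi m)\ge D(\xi_k)-L$. By \eqref{lower}, \eqref{drop} and Lemma~\ref{l:cond},
$$
2\eps\;\ge\;\frac{|\hat\phi(\xi_k+2\pi m)|}{|\hat\phi(\xi_k)|}\;\ge\;e^{-c_*w-L}~.\qedhere
$$
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:inf}]
We may assume $\hat\phi\not\equiv0$. Take $\nu=\nu_\infty$, and write $D_0=\sup_\CC D$. By Lemmas~\ref{l:arc} and~\ref{l:grid}, the numerator of \eqref{epsinf} is at least $|\hat\phi(\xi_k+2\pi m)|\ge e^{D_0-L+wV_0}$. Since $\xi_{-N/2}=-a$, the denominator is at most $|\hat\phi(-a)|\le e^{D_0+w(V_0+c_\infty)}$. Thus $\eps_\infty(\phi)\ge e^{-c_\infty w-L}$.
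\end{proof}

\section{Exponential spline kernels and proof of the main theorem}
\label{s:pf}

To turn $e^{wu_\nu}$ into an entire function we replace $\nu$ and $\nu^\sharp$ by point masses. Given a regular measure $\mu$ on an interval $J$ and an integer $d\ge1$, split $J$ into consecutive intervals $J_1,\dots,J_d$, each of measure $1/d$. Their centroids $t_j:=d\int_{J_j}t\,d\mu$ will be called the $d$ {\em nodes} of $\mu$.

\begin{lem}
\label{l:nodes}
Let $\mu$ be $\Lambda$-regular on an interval $J$ of length $2a$. For $f\in C^2(J)$,
\be
\Bigl|\sum_{j=1}^df(t_j)-d\int f\,d\mu\Bigr|\le\frac{a^2}{2}\max_J|f''|~.
\label{quad}
\ee
The discrepancy $\delta(x):=\sum_j\log|x-t_j|-d\int\log|x-t|\,d\mu(t)$ obeys
\be
0\le\delta(x)\le\frac{a^2}{2\dist(x,J)^2}\quad(x\in\RR\setminus J)~,\qquad\quad
\delta(x)\le C\quad(x\in J)~,
\label{disc}
\ee
where $C$ depends only on $\Lambda$.
\end{lem}

\begin{proof}
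Taylor expansion about $t_j$ gives $|f(t_j)-d\int_{J_j}f\,d\mu|\le\frac18|J_j|^2\max_{J_j}|f''|$. Summing gives \eqref{quad}. Write $\delta=\sum_je_j$, where $e_j(x):=\log|x-t_j|-d\int_{J_j}\log|x-t|\,d\mu$. For $x\notin J_j$ the function $\log|x-t|$ is concave in $t\in J_j$, so
\be
0\le e_j(x)\le\frac{|J_j|^2}{8\dist(x,J_j)^2}~.
\label{ej}
\ee
This proves the first part of \eqref{disc}. For the second, take $J=[-a,a]$ and $x\in J$.

We first show that every $e_j(x)\le C$. By \eqref{ej} we may assume that $\dist(x,J_j)\le|J_j|$, so that $|x-t|\le2|J_j|$ on $J_j=[t_-,t_+]$. Regularity gives $\mu(J_j)\ge(\pi\Lambda)^{-1}|J_j|((a+t_+)(a-t_-))^{-1/2}$. For $t\in J_j$ we also have $(a+t_+)/(a+t)\le|J_j|/(t-t_-)$ and $(a-t_-)/(a-t)\le|J_j|/(t_+-t)$. So the normalized restriction of $\mu$ to $J_j$ is at most $\pi\Lambda^2$ times the arcsine measure of $J_j$. The logarithmic potential of the latter is everywhere at least $\log(|J_j|/4)$. Hence
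$$
e_j(x)\le d\int_{J_j}\log\frac{2|J_j|}{|x-t|}\,d\mu(t)\le\pi\Lambda^2\log8~.
$$

Now put $t=a\cos\theta$ and $x=a\cos\theta_0$. The $J_j$ become subintervals of $[0,\pi]$ with lengths between $\pi/\Lambda d$ and $\pi\Lambda/d$. Suppose that the one for $J_j$, say $[\theta_1,\theta_2]$, is separated from $\theta_0$ by $i\ge\Lambda^2$ others. By reflection we may assume $\theta_0<\theta_1$. Then $\theta_2-\theta_1\le(\Lambda^2/i)(\theta_1-\theta_0)$, and in particular $\theta_1+\theta_2\le3(\theta_0+\theta_1)$. Since $\sinc$ decreases on $[0,\pi]$,
$$
\frac{|J_j|}{\dist(x,J_j)}=\frac{\sin\frac{\theta_1+\theta_2}{2}}{\sin\frac{\theta_0+\theta_1}{2}}\cdot
\frac{\sin\frac{\theta_2-\theta_1}{2}}{\sin\frac{\theta_1-\theta_0}{2}}\le3\cdot\frac\pi2\cdot\frac{\Lambda^2}{i}~.
$$
By \eqref{ej} these terms have a bounded sum, and only $\bigO(\Lambda^2)$ other terms remain.
\end{proof}

We can now define the kernel attached to an even regular measure $\nu$ and a width $w\ge7$. Let $d$ be the even integer with $w-d\in\{5,6\}$, and let $\tau_1,\dots,\tau_d\in I$ be the $d$ nodes of $\nu$. The masses $d\,\nu^\sharp(E_m)$ need not be integers, so we round their tail sums. For $m\ge1$ put
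$$
S_m:=d\sum_{l\ge m}\nu^\sharp(E_l)~,\qquad d_m:=\lfloor S_m\rfloor-\lfloor S_{m+1}\rfloor\ge0~.
$$
Since $S_1=d/2$ and $S_m\to0$, we have $\sum_md_m=d/2$. In each band $E_m$, $m\ge1$, take the $d_m$ nodes of $\mu_m$, and call all these points $\eta_1,\dots,\eta_{d/2}$. Define $\phi$ by
\be
\hat\phi(z):=\sinc^{w-d}\Bigl(\frac z2\Bigr)\;\prod_{j=1}^d\sinc\Bigl(\frac{z-\tau_j}{2}\Bigr)\;\prod_{j=1}^{d/2}\Bigl(1-\frac{z^2}{\eta_j^2}\Bigr)~.
\label{kernel}
\ee
The $w$ sinc factors form the transform of an exponential B-spline, namely a convolution of $w$ functions of the form $e^{-i\tau t}\,1_{[-1/2,1/2]}(t)$. Then $\phi$ is the result of applying $\prod_j(1+\eta_j^{-2}\partial_t^2)$ to this spline, so it is supported in $[-w/2,w/2]$. On $\RR$ the function \eqref{kernel} is real, even, and $\bigO(|z|^{-5})$. So $\phi$ is a real, even, continuous kernel of width $w$. Every factor in \eqref{kernel} is positive on $I$, because $2a<2\pi$ and $\eta_j>a$.

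\begin{pro}
\label{p:kernel}
For the kernel \eqref{kernel}, all $\xi\in I$, and all $m\ne0$,
\begin{align}
|\hat\phi(\xi+2\pi m)|&\le Cm^{-2}e^{-wG_\nu(\xi)}\,\hat\phi(\xi)~,\label{ratio}\\
\bigl|\log\hat\phi(\xi)-w(u_\nu(\xi)-K)\bigr|&\le C~.\label{inband}
\end{align}
\end{pro}

\begin{proof}
Let $R(x):=\prod_j(1-x^2/\eta_j^2)$ and $Q(x):=\prod_j(x-\tau_j)$. With $A$ as in \eqref{AB}, we claim that
\be
\bigl|\log R(x)-dA(x)\bigr|\le C\quad(x\in I)~,\qquad
\log|R(x)|\le dA(x)+3\log|m|+C\quad(x\in E_m)~.
\label{claim}
\ee
For $l\ge1$ let $A_l(x):=\int\log|1-x^2/t^2|\,d\mu_l(t)$, so that $A=\sum_{l\ge1}\nu^\sharp(E_l)A_l$. Let $\delta_l$ be the discrepancy of the $d_l$ nodes of $\mu_l$, with $\delta_l=0$ if $d_l=0$. Then
$$
\log|R(x)|=\sum_{l\ge1}d_lA_l(x)+\sum_{l\ge1}\bigl[\delta_l(x)+\delta_l(-x)-2\delta_l(0)\bigr]~.
$$
By \eqref{disc} and the uniform regularity of the $\mu_l$, the last sum is bounded on $I$ and bounded above on $E$. Let $\theta_l\in[0,1)$ be the fractional part of $S_l$. We have $\theta_1=0$ and $d_l-d\,\nu^\sharp(E_l)=\theta_{l+1}-\theta_l$. Since $A_l(x)\to0$ as $l\to\infty$, summation by parts gives
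\be
\sum_{l\ge1}d_lA_l(x)-dA(x)=\sum_{l\ge1}\theta_{l+1}\bigl(A_l(x)-A_{l+1}(x)\bigr)~.
\label{parts}
\ee

For $x\in I$ the sequence $A_l(x)$ increases to zero, so \eqref{parts} has modulus at most $|A_1(x)|\le C$. Now let $x\in E_m$; by evenness we may take $m\ge1$. The function $\log|1-x^2/t^2|$ decreases in $t$ for $0<t<x$ and increases for $t>x$. So the terms of \eqref{parts} with $l\ge m+1$ are nonpositive, and if $m\ge3$ those with $l\le m-2$ sum to at most $A_1(x)-A_{m-1}(x)$. Clearly $A_1(x)\le2\log m+C$. For $|l-m|\le1$, writing $|1-x^2/t^2|=|t-x|\,(t+x)/t^2$ and using regularity gives $A_l(x)=-\log m+\bigO(1)$. Thus the terms with $l=m-1$ and $l=m$ are bounded, and \eqref{parts} is at most $3\log m+C$. This proves \eqref{claim}.

By \eqref{disc}, $\log|Q|\le dB+C$ on $I$ and $\log|Q|\ge dB$ on $E$. The sine factors in \eqref{kernel} have $2\pi$-periodic modulus, so they cancel from the alias ratio. Using $w-d\ge5$,
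\begin{align*}
\frac{|\hat\phi(\xi+2\pi m)|}{\hat\phi(\xi)}
&=\Bigl|\frac{\xi}{\xi+2\pi m}\Bigr|^{w-d}\,\frac{|R(\xi+2\pi m)|}{R(\xi)}\,\frac{|Q(\xi)|}{|Q(\xi+2\pi m)|}\\
&\le C|m|^{-5}|m|^3\exp\bigl(d\,[(A-B)(\xi+2\pi m)-(A-B)(\xi)]\bigr)=Cm^{-2}e^{-dG_\nu(\xi)}~.
\end{align*}
Since $d\ge w-6$ and $G_\nu$ is bounded, this gives \eqref{ratio}.

Finally, $f(t)=\log\sinc((\xi-t)/2)$ has a bounded second derivative, uniformly for $\xi,t\in I$. So \eqref{quad}, \eqref{claim} and \eqref{usinc} give $\log\hat\phi(\xi)=d(u_\nu(\xi)-K)+\bigO(1)$ on $I$, which implies \eqref{inband}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Let $\phi_w$ be the kernel \eqref{kernel} for $\nu=\nu_*$. By \eqref{eps}, \eqref{upper}, \eqref{ratio} and Lemma~\ref{l:cond},
$$
\eps(\phi_w)\le\max_{\xi\in I}\sum_{m\ne0}\frac{|\hat\phi_w(\xi+2\pi m)|}{\hat\phi_w(\xi)}\le Ce^{-c_*w}~.\qedhere
$$
\end{proof}

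\begin{proof}[Proof of the upper bound in Theorem~\ref{t:inf}]
Take $\nu=\nu_\infty$ in \eqref{kernel}. On $I$ we have $u_\nu-G_\nu=V_0$ by Lemma~\ref{l:arc}. So \eqref{upper}, \eqref{ratio} and \eqref{inband} bound the numerator of \eqref{epsinf} by $Ce^{w(V_0-K)}$. Also $u_\nu\ge V_0+c_\infty$ on $I$, so the denominator is at least $C^{-1}e^{w(V_0+c_\infty-K)}$. Hence $\eps_\infty(\phi)\le Ce^{-c_\infty w}$. The inequalities \eqref{chain} were proved in Lemma~\ref{l:arc}.
\end{proof}

\section{Connections between the optimal and semicircle kernels}
\label{s:conn}

We first return to the ES kernel. The proof below splits off a sinh kernel, as suggested in \cite[Remark~4]{barnett} and carried out for $\gamma=1$ in \cite{pt2}. The remainder is estimated in physical space, which avoids any conditionally convergent sum.

\begin{proof}[Proof of Theorem~\ref{t:ES}]
Let $b=2\beta/w=\gamma(2\pi-a)$. Then $a<b<2\pi-a$ and $c_\ES=\frac12\sqrt{b^2-a^2}$. Write $\phi_\ES=\phi_1+\phi_2$, where for $|t|\le w/2$
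$$
\phi_1(t)=2\sinh\bigl(\beta\sqrt{1-(2t/w)^2}\bigr)~,\qquad\phi_2(t)=e^{-\beta\sqrt{1-(2t/w)^2}}~.
$$
With $s=w/2-|t|$ we have $\phi_2(t)\le e^{-b\sqrt{s/2}}$. So $\sum_l\phi_2(l-x)\le C$ and $|\hat\phi_2|\le C$ on $\RR$. Thus $\phi_2$ contributes $\bigO(1)$ to both the numerator and the denominator of \eqref{epsinf}.

Put $y=|b^2-\xi^2|^{1/2}$. The transform $\hat\phi_1(\xi)$ equals $2\pi\beta I_1(wy/2)/y$ for $|\xi|<b$, and $2\pi\beta J_1(wy/2)/y$ for $|\xi|>b$, where $I_1$ and $J_1$ are Bessel functions; see \cite[Sec.~5]{pt2}. Their large-argument asymptotics \cite[(10.17.3), (10.40.1)]{dlmf} give, uniformly in $\xi$,
$$
\hat\phi_1(\xi)=\sqrt{\pi w}\;b\,y^{-3/2}\times
\begin{cases}
e^{wy/2}\,[1+\bigO(1/w)]~,&\xi\in I~,\\
2\cos(wy/2-3\pi/4)+\bigO(1/w)~,&\xi\in E~.
\end{cases}
$$
Since $y\ge|m|/C$ on $E_m$, \eqref{upper} applied to $\phi_1$ shows that the numerator of \eqref{epsinf} is at most $C\sqrt w$. For large $w$ the denominator is at least $C^{-1}\sqrt w\,e^{c_\ES w}$. This proves the upper bound.

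As $\xi$ increases from $-a$, the phase $wy/2$ at the alias $\xi+2\pi$ grows at a speed comparable to $w$. If $N\ge Cw$, it changes by at most $1$ between consecutive $\xi_k$. So there is $\xi_k\le-a+C/w$ at which the cosine has modulus at least $1/2$. For large $w$ we then have $|\hat\phi_\ES(\xi_k+2\pi)|\ge C^{-1}\sqrt w$ and $\hat\phi_\ES(\xi_k)\le C\sqrt w\,e^{c_\ES w}$. By \eqref{eps} and \eqref{coef}, $\eps(\phi_\ES)$ is at least the ratio of these two values.
\end{proof}

Next we verify the limits \eqref{ends}. We have $P_{-s}(\cos\theta)=\sum_{j\ge0}\lambda_j\sin^{2j}(\theta/2)$, with $\lambda_j=(s)_j(1-s)_j/j!^2$. Taking ratios of consecutive terms shows that $j\lambda_j$ increases and $(j+1)\lambda_j$ decreases, and their common limit is $\pi^{-1}\sin\pi s$. Hence
$$
0\;\le\;P_{-s}(\cos\theta)-\frac{\sin\pi s}{\pi}\log\frac1{\cos^2(\theta/2)}\;\le\;1~.
$$
Also $P_{-s}(\cos\theta)\to1$ uniformly in $s\in[0,1]$ as $\theta\to0$. By dominated convergence, $\kappa\sim\pi^{-1}\log(1/(\sigma-1))$ as $\sigma\to1$, and $\kappa\sim\pi/(2\log\sigma)$ as $\sigma\to\infty$. This is \eqref{ends}.

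Barnett asked whether all kernels with the optimal rate have the same exponential form \cite[Sec.~5]{barnett}. For the true optimal rate, and in frequency space, they do.

\begin{pro}
\label{p:rigid}
Let $\phi_w$ be kernels of width $w$, independent of $N$. Suppose that, with suitable factors $p_k$, their errors are at most $\eps_w=e^{-c_*w+o(w)}$ for all $N$. Then there are constants $K_w$ such that $w^{-1}\log|\hat\phi_w|-K_w\to u_{\nu_*}$ in $L^1_{\rm loc}(\Omega)$.
\end{pro}

\begin{proof}
Define $D$ and $x_0$ by \eqref{D} and \eqref{x0}, with $\nu=\nu_*$, and write $x_0=\xi_0+2\pi m$ with $\xi_0\in I$. The function $v_w:=(D(x_0)-D)/w$ is nonnegative and superharmonic in $\Omega$. As $N$ varies the $\xi_k$ are dense in $I$, so \eqref{lower} gives $|\hat\phi_w(x_0)|\le2\eps_w|\hat\phi_w(\xi_0)|$ for large $w$. With \eqref{drop}, this says that $v_w(\xi_0)\le c_*+w^{-1}\log(2\eps_w)\to0$.

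The mean of $v_w$ over a disc in $\Omega$ is at most its value at the center. So $v_w\to0$ in $L^1$ on a disc of fixed radius about $\xi_0$. Any disc that overlaps it substantially then contains points where $v_w\to0$, and we may repeat the argument there. A chain of boundedly many discs covers any compact subset of $\Omega$. Take $K_w=D(x_0)/w$.
\end{proof}

The common form is not a semicircle. The semicircle profile $\frac12\re\sqrt{b^2-z^2}$ has Riesz measure along the whole of the rays $|x|\ge b$, whereas $u_{\nu_*}$ is harmonic across every gap between the alias bands.

\begin{rmk}[Limitations]
Our constants $C$ are not explicit, so Theorem~\ref{t:main} does not say at which width the kernels \eqref{kernel} overtake ES. We have not shown that these kernels are nonnegative, as the windows in \cite{pt1,pt2} are, and we have no closed form for $c_\infty$. All results are for exact arithmetic.
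\end{rmk}

The last point suggests a question. Rounding errors are amplified by the dynamic range $\hat\phi(0)/\hat\phi(a)$. By \eqref{inband}, for our optimal kernels this is of order $e^{w(u_{\nu_*}(0)-u_{\nu_*}(a))}$, so it grows exponentially with $w$, as it does for ES. What is the best aliasing rate among kernels whose dynamic range is at most $e^{\lambda w}$, for a given $\lambda\ge0$?

\end{document}
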